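\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\sing}{sing}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\sExt}{\mathcal Ext}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Xe}[1]{X^{\langle #1\rangle}_B}
\newcommand{\Xq}[1]{X^{\{#1\}}_B}
\newcommand{\Xh}[1]{X^{[#1]}_B}
\newcommand{\Xs}[1]{X^{(#1)}_B}
\newtheorem*{mainthm}{Main Theorem}
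\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Flipping the cycle map on Hilbert schemes of singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a family of curves with arbitrary planar singularities, we show that the cycle map of the relative Hilbert scheme of $m$ points is one side of a flip, and we identify the other side as a moduli space of pointed curves. That side exists for all Gorenstein curves, even when the symmetric product admits no log canonical boundary. For nodal and cuspidal curves the flip induces an embedding of derived categories. In particular, the derived category of the universal Hilbert scheme over $\Mb_g$ embeds in that of $[\Mb_{g,m}/\fS_m]$.
\end{abstract}
\maketitle

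\section*{Introduction}

Let $\pi:X\to B$ be a family of curves with smooth general fibre. Configurations of $m$ points in the fibres are parametrized both by the relative Hilbert scheme and by the relative symmetric product, and the two are compared by the cycle map
$$\fc_m:\Xh m\to\Xs m.$$
When the fibres are nodal, Ran \cite{R} proved that $\fc_m$ is the blow-up of the discriminant. He deduced that it is a small map with relatively ample canonical bundle, like the outcome of a flip. For $m=2$ the flip is Francia's (see also \cite{vO}), and it is doubly covered by an ordinary flop. With the perverse point sheaves of \cite{B,AC} in mind, Ran asked in \cite[\S2]{R} whether this flip and flop have analogues for all $m$, and what they mean in terms of $X/B$.

We answer both questions, for all $m$ and all planar singularities. The flop is a fine moduli space of \emph{expansions} of the fibres: crepant modifications on which the $m$ points become smooth points. Its quotient by $\fS_m$ is the other side of the flip. These spaces exist, and are flat over $B$, as soon as the fibres are Gorenstein. In algebraic terms, we prove that functions on $X^m_B$ with poles along the diagonals are generated by functions of two points. This is the counterpart, for poles, of Haiman's theorem \cite{Hai} on functions vanishing along the diagonals of $(\A^2)^m$.

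The proof is in \S1. In \S2 we determine the exceptional fibres. Only two types occur, one over nodes and one over all other singularities. We also show that the theorem lies outside the range of the general finite generation results \cite{BCHM}: already for a cusp, $\Xs m$ has no log canonical boundary when $m\ge11$. In \S3 we prove, for nodes and cusps, that the flip gives a fully faithful functor of derived categories. Kawamata proved this for Francia's flip and for toric flips \cite{Ka1,Ka2}. Our method is that of Van den Bergh \cite{VdB}.

Several ingredients have precedents. The basic step is Knudsen's stabilization \cite{Kn}, which is locally a Kustin--Miller unprojection \cite{PR}. Ile \cite{I} extended Knudsen's key lemma to Gorenstein curves, and the stabilization itself to planar ones. We have to iterate it, which leads out of the planar class, and to prove that the result does not depend on the order of the points. For stable curves our moduli space is one of Hassett's \cite{Has}, closely related to the expanded degenerations of \cite{LW,GHH}; its local model over $xy=t$ is the toric small resolution studied by Nagai \cite{Na}. Related spaces of Gorenstein curves of genus one appear in \cite{LP}.

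\section{The flip as blow-up}

We work over $\C$. By a \emph{curve} over a noetherian scheme $S$ we mean a flat separated morphism $f:C\to S$ of finite type whose fibres are Gorenstein of pure dimension one. The fibres need not be reduced. For flat $f$, the condition on the fibres says exactly that $f^!\O_S=\omega_{C/S}[1]$ with $\omega_{C/S}$ a line bundle.

Fix a quasi-projective curve $\pi:X\to B$, with connected general fibre, over a smooth quasi-projective variety $B$. We make the following
\begin{center}
\emph{Standing hypothesis: the locus $\sing(\pi)$ where $\pi$ is not smooth\\ has codimension at least two in $X$.}
\end{center}
It holds, for example, if the general fibre is smooth and all fibres are reduced. Let $U\subset X^m_B$ be the open set where all $m$ points avoid $\sing(\pi)$. It is smooth, and its complement has codimension $\ge2$ because the projections to $X$ are flat. So $X^m_B$ is a normal Gorenstein variety. The diagonals $\Delta_{ij}$ are Weil divisors on it, in general not Cartier, and we put
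$$\Gamma=\sum_{i<j}\Delta_{ij}.$$

An \emph{$m$-pointed expansion} of a curve $C/S$ is a proper morphism $\rho:C'\to C$ of curves over $S$, together with sections $p_1,\dots,p_m$ of the smooth locus of $C'/S$, such that
\begin{itemize}
\item[(E1)] $R\rho_*\O_{C'}=\O_C$;
\item[(E2)] $\omega_{C'/S}\simeq\rho^*\omega_{C/S}$, or equivalently $\rho^!\O_C\simeq\O_{C'}$;
\item[(E3)] the divisor $p_1+\dots+p_m$ is $\rho$-ample.
\end{itemize}
The sections may coincide. Condition (E3) means that every curve contracted by $\rho$ carries a marked point. By flatness, all three conditions are preserved by base change.

\begin{mainthm}
{\rm(i)} The $m$-pointed expansions of the curves $X_S/S$, for $S$ over $B$, have a fine moduli space $\Xe m$. It is a normal Gorenstein variety, flat over $B$. The $\fS_m$-equivariant map
$$\fe_m=(\rho p_1,\dots,\rho p_m):\Xe m\to X^m_B$$
is projective and small, and the strict transform of $\Gamma$ is Cartier and $\fe_m$-ample.

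{\rm(ii)} For all integers $a_{ij}\ge0$ we have an equality of fractional ideals
$$\O_{X^m_B}\Big(\sum_{i<j}a_{ij}\Delta_{ij}\Big)=\prod_{i<j}\O_{X^m_B}(\Delta_{ij})^{a_{ij}},$$
and these sheaves are flat over $B$. The map $\fe_m$ is the blow-up of the fractional ideal $\O_{X^m_B}(\Gamma)$.

{\rm(iii)} Put $\Xq m=\Xe m/\fS_m$. The induced map $\fc_m^-:\Xq m\to\Xs m$ is small, and $-K_{\Xq m}$ is $\Q$-Cartier and $\fc_m^-$-ample. If the fibres of $\pi$ are locally planar, then the flip of $\fc_m^-$ is the cycle map $\fc_m$.
\end{mainthm}

Here \emph{small} means birational without exceptional divisors. The flip of $\fc_m^-$ is the normal variety, small and projective over $\Xs m$, whose canonical class is relatively ample. We impose no condition on the relative Picard number.

The \emph{plan of proof} is as follows.

\noindent$\diamond$ Show that points can be added to an expansion, or removed from it, one at a time. This builds $\Xe m$ as a tower of curves, while the moduli problem supplies the action of $\fS_m$.

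\noindent$\diamond$ Use the tower together with its symmetry to get ampleness and a vanishing theorem. These give (i) and (ii).

\noindent$\diamond$ Compare the canonical bundles of the two sides.

\begin{lem}\label{stab}
Let $p$ be any section of a curve $C/S$. Let $I$ be its ideal, and put $J=\sHom(I,\O_C)$. Then $\P(J)=\Proj\Sym J$, marked by the zero scheme of the section $1\in J$, is a $1$-pointed expansion of $C$. It is isomorphic to $C$ away from $p$ and over the smooth locus of $C/S$. Every $1$-pointed expansion whose marking lies over $p$ is uniquely isomorphic to it.
\end{lem}

\begin{proof}
Put $N=p^*\omega_{C/S}^{-1}$. Since $p^!\omega_{C/S}[1]=\O_S$, duality gives $R\sHom(p_*\O_S,\O_C)=p_*N[-1]$. Hence $R\sHom(I,\O_C)=J$, and there is an exact sequence
$$0\to\O_C\to J\to p_*N\to0.$$
Work locally, with $C=\Spec A$, and choose $\phi\in J$ lifting a generator of $N$. Then $J$ is generated by $1$ and $\phi$, and the relations are $a\cdot\phi=\phi(a)\cdot1$ for $a\in I$. Writing $u,v$ for the two generators, we find that $\Sym J$ is the cokernel of
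$$\delta:I[u,v]\to A[u,v],\qquad \delta(g)=vg-u\phi(g).$$
As polynomials in $v$, both $g$ and $\delta(g)$ have the same leading coefficient, so $\delta$ is injective. Since $A/I$ is flat over $S$, the same argument applies after tensoring with any $\O_S$-module. Therefore $\P(J)$ is flat over $S$. On $C\times\P^1$ we have the resolution
$$0\to I(-1)\xrightarrow{\ \delta\ }\O\to\O_{\P(J)}\to0,$$
which gives (E1).

Applying $R\sHom(-,\O(-2)[1])$ to this resolution identifies $\rho^!\O_C$ with the complex
$$\O(-2)\xrightarrow{\ v\cdot1-u\cdot\phi\ }J(-1)$$
in degrees $-1,0$. The map is injective, again by leading coefficients. To find its cokernel, write $J(-1)$ as the quotient of $\O(-1)^{2}$ by $I(-1)$. The quotient of $\O(-1)^2$ by the Koszul relation $(v,-u)$ is $\O$, and $I(-1)$ maps to this by $\delta$. So the cokernel is $\O_{\P(J)}$. Thus $\rho^!\O_C$ is a line bundle which is trivial locally over $C$. Its direct image is $\O_C$, by (E1) and duality, so it is trivial. This shows that $\P(J)$ is a curve over $S$ and satisfies (E2).

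We have $\Sym J/(u)=A[v]/(Iv)$, so $u=0$ defines a section lying over $p$. Moreover $u$ is a nonzerodivisor. Indeed, if $uh=\delta(g)$, then setting $u=0$ shows that $g=ug'$, whence $h=\delta(g')$. The section is thus a relative Cartier divisor, so it lies in the smooth locus. It belongs to $|\O(1)|$, which gives (E3). Away from $p$ and on the smooth locus of $C/S$, the sheaf $J$ is invertible, so $\rho$ is an isomorphism there.

Now let $(\rho:C'\to C,p')$ be any expansion with $\rho p'=p$. By (E1), $R\rho_*\O(-p')=I$. By (E2) and duality, $\rho_*\O(p')\simeq J$, and we may normalize the isomorphism so that the sections $1$ correspond. Put $N'=\O(p')|_{p'}$. By induction on $k\ge1$ we get $R^1\rho_*\O(kp')=0$ and exact sequences
$$0\to\rho_*\O((k-1)p')\to\rho_*\O(kp')\to p_*N'^{\,k}\to0.$$
The case $k=1$ identifies $N'$ with $N$. Since $u$ is a nonzerodivisor, the sheaves $\Sym^kJ$ fit into the same sequences. So $\Sym J\to\bigoplus_k\rho_*\O(kp')$ is an isomorphism, and $C'=\P(J)$ by (E3). Finally, an automorphism of the expansion is given by an automorphism of $J$ fixing $1$. This is the identity, because $\sHom(p_*N,\O_C)=0$ implies $\sHom(p_*N,J)=0$.
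\end{proof}

\begin{lem}\label{contr}
Giving an $(m+1)$-pointed expansion $\rho:C''\to C$ is equivalent to giving an $m$-pointed expansion $\rho':C'\to C$ and a $1$-pointed expansion $\tau:C''\to C'$. Here $\rho=\rho'\tau$, and $\tau$ is an isomorphism over a neighbourhood of the first $m$ markings.
\end{lem}

\begin{proof}
Let $\rho$ be given, and put $D=p_1+\dots+p_m$. This divisor is finite and flat over $S$, hence finite over $C$. Consider the sequences
$$0\to\O((k-1)D)\to\O(kD)\to\O_D(kD)\to0.$$
With (E1), they show for all $k\ge0$ that $R^1\rho_*\O(kD)=0$ and that $\rho_*\O(kD)$ is flat over $S$. They also show that $\O(D)$ is $\rho$-generated. Let $\tau:C''\to C'$ be the Stein factorization of the resulting map to $\P(\rho_*\O(D))$. Then
\begin{equation}\label{proj}
C'=\Proj\bigoplus_{k\ge0}\rho_*\O(kD)
\end{equation}
is flat over $S$, we have $\tau_*\O=\O$, and $\O(D)=\tau^*L$ for a $\rho'$-ample line bundle $L$. For $k\gg0$,
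$$\rho'_*(R^1\tau_*\O\otimes L^k)=R^1\rho_*\O(kD)=0.$$
Hence (E1) holds for $\tau$, and then for $\rho'$. By duality for $\tau$,
$$\rho'^{\,!}\O_C=R\tau_*\tau^!\rho'^{\,!}\O_C=R\tau_*\rho^!\O_C\simeq\O_{C'}.$$
So $C'$ is a curve over $S$, and (E2) holds for $\rho'$ and $\tau$.

The section of $\O(D)$ defining $D$ descends to $L$. Its zero scheme $D'$ satisfies $\tau^{-1}(D')=D$. Thus $\tau$ is finite, hence an isomorphism, over a neighbourhood of $D'$. It follows that $\tau p_1,\dots,\tau p_m$ are smooth points whose sum $D'$ is $\rho'$-ample. A curve contracted by $\tau$ misses $D$, so it meets $p_{m+1}$. This proves (E3) for both maps.

Conversely, let $\rho'$ and $\tau$ be given. The $m$ markings of $C'$ lift uniquely to $C''$ by Lemma \ref{stab}. Conditions (E1) and (E2) pass to the composite $\rho$. A curve contracted by $\rho$ is either contracted by $\tau$ or mapped onto a curve contracted by $\rho'$, and in both cases it is marked. Formula (\ref{proj}) holds by the projection formula, so the two constructions are mutually inverse.
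\end{proof}

\noindent\textbf{Construction.} By the two lemmas, an $(m+1)$-pointed expansion is the same as an $m$-pointed expansion with one arbitrary extra section. By induction, expansions have no automorphisms and the fine moduli spaces exist: $\Xe1=X$, and $\Xe{m+1}$ is the universal curve over $\Xe m$. The group $\fS_m$ acts by permuting the markings. For $i\ne j$ there is a map $\Xe m\to\Xe2$ which retains only $p_i$ and $p_j$.

\begin{proof}[Proof of part {\rm(i)}]
Each step of the tower is flat with Gorenstein fibres. So $\Xe m$ is Gorenstein and flat over $B$, and $\rho p_1:\Xe m\to X$ is flat. By symmetry every $\rho p_i$ is flat, so the complement of $\fe_m^{-1}(U)$ has codimension $\ge2$. By Lemma \ref{stab}, $\fe_m$ is an isomorphism over $U$. Hence $\Xe m$ is a normal variety and $\fe_m$ is small.

Since $p_j$ is a Cartier divisor on the universal curve, the locus $\{p_i=p_j\}$ is a Cartier divisor on $\Xe m$. It is the strict transform of $\Delta_{ij}$, and we denote it by the same symbol. By Lemma \ref{contr} it is the pullback of $\Delta_{12}\subset\Xe2$. By Lemma \ref{stab},
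$$\Xe2=\P\big(\O_{X^2_B}(\Delta_{12})\big),\qquad \O_{\Xe2}(\Delta_{12})=\O(1).$$
Locally on $X^m_B$, therefore, the fractional ideal $\O_{X^m_B}(\Delta_{ij})$ has two generators $1,\phi_{ij}$, and these generate the line bundle $\O(\Delta_{ij})$ on $\Xe m$.

The map $\fe_m$ is a composite of base changes of the universal expansions $\Xe j\to\Xe{j-1}\times_BX$. For the $j$th of these, $\sum_{i<j}\Delta_{ij}$ is relatively ample. So some integral combination $H$ of the $\Delta_{ij}$ is $\fe_m$-ample. For $n\gg0$ the divisor $n\Gamma-H$ has nonnegative coefficients, so it is $\fe_m$-generated. Hence $\Gamma$ is $\fe_m$-ample.
\end{proof}

\begin{prop}\label{van}
Let $A=\sum_{i<j}a_{ij}\Delta_{ij}$ on $\Xe m$. Suppose that all $a_{ij}\ge0$, except that one of them may equal $-1$. Then $R^k\fe_{m*}\O(A)=0$ for $k>0$, and $\fe_{m*}\O(A)$ is flat over $B$.
\end{prop}

\begin{proof}
By symmetry, assume that only $a_{12}$ can be negative. We use induction on $m$, the case $m=1$ being trivial. If $m=2$ and $a_{12}=-1$, then $R\fe_{2*}\O(A)$ is the ideal of the diagonal by (E1), and we are done. In all other cases every $a_{im}$ is nonnegative, and we use a second induction on $\sum_ia_{im}$.

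If this sum is zero, then $A$ comes from $\Xe{m-1}$. The claim follows from (E1), flat base change and the case $m-1$. If $a_{im}>0$, consider
$$0\to\O(A-\Delta_{im})\to\O(A)\to\O(A)|_{\Delta_{im}}\to0.$$
The section $p_i$ identifies $\Delta_{im}$ with $\Xe{m-1}$. Under this identification, $\Delta_{jl}$ restricts to $\Delta_{jl}$ for $j,l<m$, and $\Delta_{jm}$ restricts to $\Delta_{ij}$ for $j\ne i$. By (E2), $\O(\Delta_{im})$ restricts to $(\rho p_i)^*\omega_{X/B}^{-1}$. Up to a line bundle from $X^{m-1}_B$, the last term of the sequence is therefore $\O(\sum a'_{jl}\Delta_{jl})$ with $a'_{jl}\ge a_{jl}$. The claim holds for both outer terms, hence for $\O(A)$.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
As $\fe_m$ is small, $\fe_{m*}\O(A)=\O_{X^m_B}(A)$. Let $A$ have nonnegative coefficients. Locally over $X^m_B$, the sections $1,\phi_{ij}$ give an exact Koszul sequence
$$0\to\O(A-\Delta_{ij})\to\O(A)^{2}\to\O(A+\Delta_{ij})\to0.$$
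It remains exact after applying $\fe_{m*}$, by Proposition \ref{van}. Hence
$$\O_{X^m_B}(A+\Delta_{ij})=\O_{X^m_B}(A)\cdot\O_{X^m_B}(\Delta_{ij}),$$
and the product formula follows by induction. Flatness is part of Proposition \ref{van}. Since $\Gamma$ is $\fe_m$-ample,
\[\Xe m=\Proj\bigoplus_{k\ge0}\O_{X^m_B}(k\Gamma)=\Proj\bigoplus_{k\ge0}\O_{X^m_B}(\Gamma)^k.\qedhere\]
\end{proof}

\begin{proof}[Proof of part {\rm(iii)}]
Smallness and projectivity pass to the quotient. In codimension one, the quotient map $q:\Xe m\to\Xq m$ is ramified exactly along $\Gamma$, with index two. So
$$q^*K_{\Xq m}=K_{\Xe m}-\Gamma=\fe_m^*K_{X^m_B}-\Gamma.$$
Therefore $-K_{\Xq m}$ is $\Q$-Cartier and relatively ample.

Now let the fibres be locally planar. The facts we need about $\Xh m$ are standard, and we recall the argument. Analytically locally, $\Xh m$ is cut out by $m$ equations in the smooth variety $(\A^2)^{[m]}\times B$. So all its components have dimension $\ge\dim B+m$. Planar schemes of length $k$ at a given point form a family of dimension $k-1$ \cite{Bri}. Hence the schemes with cycle $k_0x_0+\dots+k_rx_r$, where $x_0\in\sing(\pi)$, form a family of dimension at most
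$$(\dim B-1)+(k_0-1)+k_1+\dots+k_r=\dim B+m-2.$$
Off this locus, $\fc_m$ is an isomorphism onto $U/\fS_m$. Thus $\Xh m$ is a normal local complete intersection and $\fc_m$ is small. The same count shows that the fibres over $B$ have dimension $m$, so $\Xh m$ is flat over $B$.

Let $T$ be the tautological bundle, with fibre $H^0(\O_\zeta)$ at a subscheme $\zeta$. The line bundle $\det T$ is $\fc_m$-ample, since on each fibre of $\fc_m$ it is the pullback of the Pl\"ucker bundle under an injective map to a Grassmannian. Let $\omega^{(m)}$ be the descent of $\omega_{X/B}^{\boxtimes m}$ to $\Xs m$. The formula
$$\omega_{\Xh m/B}=\fc_m^*\omega^{(m)}\otimes\det T$$
holds on $U/\fS_m$, where the relative cotangent space at $\zeta$ is $H^0(\omega_{X/B}|_\zeta)$. By normality it holds everywhere, as in \cite[\S2]{R}. So $K_{\Xh m}$ is $\fc_m$-ample, which completes the proof of the Main Theorem.
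\end{proof}

\section{Applications}

\subsection*{Exceptional fibres}
The construction of Lemma \ref{stab} changes a curve only over the given section. So groups of markings with disjoint images in $X$ can be treated independently, and every fibre of $\fe_m$ is a product of fibres over points of the form $(x,\dots,x)$. Let $F_m(x)$ denote the reduced fibre over such a point.

\begin{prop}\label{fib}
Let $x\in\sing(\pi)$.

{\rm(i)} If $x$ is a node, then $F_m(x)$ is the closure of $(\C^*)^m/\C^*$ in $(\P^1)^{\binom m2}$, embedded by the ratios $z_j/z_i$.

{\rm(ii)} Otherwise, $F_m(x)$ is the closure $\overline{\mathfrak t}_m$ of $\C^m/\C$ in $(\P^1)^{\binom m2}$, embedded by the differences $z_j-z_i$.
\end{prop}

The first variety is the Losev--Manin space \cite{LM}. The second is the space of flower curves, or matroid Schubert variety of the braid arrangement \cite{IKLPR}.

\begin{proof}
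Let $(A,\fm)$ be the local ring of the fibre at $x$, and use the notation of Lemma \ref{stab} with $I=\fm$. If some $\phi(a)$ were a unit, the identity $b\phi(a)=a\phi(b)$ would make $\fm$ principal. So $\phi(\fm)\subset\fm$. Hence the fibre of $\P(J)$ over $x$ is a line $E$. Also $J=\End(\fm)$ is a ring, and $J/\fm$ has basis $1,\phi$. In the chart $s=v/u$ we have
$$A[s]/(as-\phi(a):a\in\fm)\simeq J\times_{J/\fm}\C[s],$$
since both sides are extensions of $\C[s]$ by $\fm$. Thus $E$ is glued to $\Spec J$ along the length two scheme $\eta=\Spec J/\fm$.

If $x$ is a node, then $J$ is the normalization of $A$, and $E$ is attached at two nodes. Conversely, suppose that $\eta$ is reduced. After completion, $J=J_1\times J_2$ and $\fm=\fm_1\times\fm_2$, where $\fm_i$ is the maximal ideal of $J_i$ and $\End(\fm_i)=J_i$. If $J_i$ were singular, the argument above would give $\End(\fm_i)=\Hom(\fm_i,J_i)\ne J_i$. So both $J_i$ are regular, and $x$ is a node. When $x$ is not a node, it follows that $E$ contains just one singular point of $\P(J)$. That point is not a node either, since $\eta$ is not reduced.

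By induction, the preimage of $x$ in an expansion is a chain of lines in case (i). In case (ii) it is a union of lines through one point, at whose other points the curve is smooth. Fix a local generator of the dualizing sheaf at $x$, with residues $\pm1$ in case (i). By (E2), it restricts on the smooth part of each line to $dz/z$ in case (i), and to $dz$ in case (ii). The coordinate $z$ is unique up to scaling, respectively translation. A point of $F_m(x)$ is thus a partition of $\{1,\dots,m\}$, ordered in case (i), together with the coordinates $z_i$ of the markings on each line, up to this ambiguity.

Forgetting all markings but $p_i$ maps the line containing $p_i$ onto $E$, compatibly with the forms, and sends the other lines to points of $\eta$. So the $(i,j)$ projection $F_m(x)\to F_2(x)=\P^1$ is $z_j/z_i$, respectively $z_j-z_i$, if $p_i,p_j$ lie on one line. If they do not, it is $0$ or $\infty$ according to their order in case (i), and $\infty$ in case (ii). By part (ii) of the Main Theorem, these projections together give a closed embedding. Every point of the image is a limit of configurations on a single line, as one sees by moving the blocks of the partition apart.
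\end{proof}

\begin{rem}
If $x$ is planar of multiplicity $\ge m$, the reduced fibre of $\fc_m$ over $mx$ is the whole punctual Hilbert scheme of the plane. The flip exchanges it with $\overline{\mathfrak t}_m/\fS_m$, and \emph{these two varieties have isomorphic rational cohomology rings}.

Indeed, by \cite{LS,Va} the first ring is $(\operatorname{gr}\Q[\fS_m])^{\fS_m}$, for the filtration by reflection length $\ell$. By \cite{HW}, $H^*(\overline{\mathfrak t}_m,\Q)$ has a basis $y_P$ indexed by set partitions, with $y_Py_Q=y_{P\vee Q}$ if the ranks add and $y_Py_Q=0$ otherwise. Send $\sigma\in\fS_m$ to the class of its partition into orbits. We have $\ell(\sigma\tau)=\ell(\sigma)+\ell(\tau)$ exactly when the images of $\sigma-1$ and $\tau-1$ in $\Q^m$ are independent, and then their sum is the image of $\sigma\tau-1$. So we get an equivariant surjection of rings. On invariants, both sides have dimension $p(m)$, the number of partitions of $m$.
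\end{rem}

\subsection*{Example: stable curves}
An expansion of a stable curve inserts chains of marked lines at its nodes. These pointed curves are precisely the stable ones in Hassett's sense \cite{Has}, for $m$ equal weights $\epsilon\le1/m$. Conversely, the map from a family of such curves to its stable model satisfies (E1)--(E3). Over $\Mb_g$, $g\ge2$, the space $\Xe m$ is therefore $\Mb_{g,\epsilon^m}$. For $m=2$ and the local family $xy=t$, the spaces $\Xe2$ and $\Xq2$ are the threefolds $X^{**}$ and $X^*$ of \cite{R}.

\subsection*{Example: the cusp}
Let $X$ be the family $y^2=x^3+ax+b$ over the $(a,b)$-plane. We can take
$$\phi_{ij}=\frac{y_i+y_j}{x_i-x_j}=\frac{x_i^2+x_ix_j+x_j^2+a}{y_i-y_j}.$$

\begin{cor}
For this family and $m\ge11$, there is no effective $\Q$-divisor $\Theta$ such that $(\Xs m,\Theta)$ is log canonical near the origin.
\end{cor}

\begin{proof}
Give $x_i,y_i,a,b$ the weights $2,3,4,6$, and let $w$ be the divisorial valuation on $X^m_B$ defined by this grading. Its log discrepancy is the weight $10-m$ of the generator $da\wedge db\wedge\bigwedge_i dx_i/y_i$ of the canonical sheaf. The pullback of $K+\Theta$ to $X^m_B$ is $K+\Theta'-\Gamma$, with $\Theta'$ effective. If it is $\Q$-Cartier, then $k(\Theta'-\Gamma)=\operatorname{div}(h)$ near the origin, for some $k>0$ and some local section $h$ of $\O(k\Gamma)$. Since $w(\phi_{ij})=1$, part (ii) of the Main Theorem gives $w(h)\ge0$. The log discrepancy of $w$ for the pulled back pair is then $10-m-w(h)/k<0$. Now apply \cite[Proposition 5.20]{KM}.
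\end{proof}

\subsection*{Euler number}
The Euler numbers of the new spaces distinguish only two kinds of singular point.

\begin{cor}
Let $X_b$ be a reduced fibre with smooth locus $X_b^\circ$, having $\nu$ nodes and $\kappa$ other singular points. The fibres $X^{\{m\}}_b$ of $\Xq m$ over $b$ satisfy
$$\sum_{m\ge0}e\big(X^{\{m\}}_b\big)t^m=(1-t)^{-e(X_b^\circ)}\Big(\frac{1-t}{1-2t}\Big)^{\nu}\prod_{k\ge1}(1-t^k)^{-\kappa}.$$
\end{cor}

\begin{proof}
The series is the product of Macdonald's series $(1-t)^{-e(X_b^\circ)}$ and the local series $\sum_m e(F_m(x)/\fS_m)t^m$. Use the strata found in Proposition \ref{fib}. At a node, those of the quotient are indexed by the $2^{m-1}$ compositions of $m$. Each is a product of spaces $((\C^*)^k/\C^*)/\fS_k$. These have Euler number $1$, because positive exterior powers of the reflection representation have no invariants. At any other singular point there are $p(m)$ strata. Each is a vector space modulo a finite linear group, so again has Euler number $1$.
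\end{proof}

\subsection*{Further developments}
Two questions remain open here.

$\bullet$ Does the embedding of \S3 exist for all planar singularities? Our proof needs the punctual Hilbert schemes to be curves, and this fails for a tacnode when $m\ge4$.

$\bullet$ For Gorenstein curves that are not planar, the anticanonical algebra of $\Xs m$ is finitely generated by the Main Theorem. When is the canonical algebra?

\section{Derived categories}

The canonical class decreases in passing from $\Xq m$ to $\Xh m$, so one expects the derived category to decrease as well, provided the quotient is taken as a stack. Put
$$Z=\Xs m,\qquad Y^+=\Xh m,\qquad Y^-=[\Xe m/\fS_m],$$
with projections $f^\pm:Y^\pm\to Z$. We write $\Perf$ for the category of perfect complexes.

\begin{thm}\label{der}
Suppose that the fibres of $\pi$ have only nodes and ordinary cusps. Then for every $m$ there is a fully faithful functor
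$$\Perf\big(\Xh m\big)\to\Perf\big([\Xe m/\fS_m]\big).$$
It is compatible with \'etale localization on $\Xs m$, and over $U/\fS_m$ it is the pullback functor.
\end{thm}

We begin with some formalism. Call vector bundles $P^+$ on $Y^+$ and $P^-$ on $Y^-$ \emph{matched} if, over $Z^\circ=U/\fS_m$, the second is identified with the pullback of the first. Both $Y^\pm$ are normal, and in both the complement of the preimage of $Z^\circ$ has codimension $\ge2$. So $P^+$ determines $P^-$, and for two matched pairs
\begin{equation}\label{hom}
f^+_*\sHom(P^+,Q^+)=f^-_*\sHom(P^-,Q^-).
\end{equation}
Sums, direct summands and tensor products of matched bundles are matched. The basic matched pair consists of the tautological bundle $T^+$ and the bundle $T^-$ with fibre $H^0(\O_{p_1+\dots+p_m})$. By the trace map, $\O$ is a direct summand of each.

\begin{lem}\label{minus}
$R^kf^-_*\sEnd(T^-)=0$ for $k>0$.
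\end{lem}

\begin{proof}
Regard $T=T^-$ as an equivariant bundle on $\Xe m$. Evaluation at the markings is an equivariant map $T\to\O^m$. On $\Xq m$ it induces
$$q_*(T^\vee\otimes T)^{\fS_m}\to q_*(T^\vee\otimes\O^m)^{\fS_m}=q_*(T^\vee)^{\fS_{m-1}}.$$
This is an isomorphism over $Z^\circ$, because there the universal divisor is $U/\fS_{m-1}$. Both sheaves are reflexive, so it is an isomorphism everywhere. It therefore suffices to show that $R^k\fe_{m*}T^\vee=0$ for $k>0$. The divisors $p_1+\dots+p_j$ give a filtration of $T^\vee$ with quotients $\O(\sum_{i<j}\Delta_{ij})$, for $j=1,\dots,m$. Now apply Proposition \ref{van}.
\end{proof}

On the other side, we first treat a universal case. Let $H_k=(\A^2)^{[k]}$, with universal subscheme $\Xi_k$ and tautological bundle $T$. Let $V$ be the space of polynomials on $\A^2$ of degree $\le m+3$. For $k\le m$,
$$G_k=\{(\zeta,h)\in H_k\times V:h\in I_\zeta\}$$
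is a vector bundle over $H_k$.

\begin{lem}\label{univ}
$H^i(G_k,T^\vee)=0$ for $i>0$ and $1\le k\le m$.
\end{lem}

\begin{proof}
The variety $G_1$ is affine, and we use induction on $k$. Let $N$ be the smooth nested Hilbert scheme of pairs $\zeta'\subset\zeta$ of lengths $k-1$ and $k$. It has projections
$$\sigma:N\to H_{k-1}\times\A^2,\qquad\psi:N\to H_k,$$
and a line bundle $L$ with fibre $I_{\zeta'}/I_\zeta$. By \cite{ES}, $N=\P(\mathcal I)$, where $\mathcal I$ is the ideal of $\Xi_{k-1}$, and $L=\O(1)$. The ideal $\mathcal I$ has a two term locally free resolution. This presents $N$ as the zero scheme of a regular section on a projective bundle. Adjunction and the Koszul complex give $\omega_\sigma=L^{-1}$, $R\sigma_*\O=\O$ and $R\sigma_*L=\mathcal I$. By duality,
\begin{equation}\label{push}
R\sigma_*L^{-1}=\O,\qquad R\sigma_*L^{-2}=R\sHom(\mathcal I,\O).
\end{equation}
The last complex has cohomology $\O$ in degree $0$ and $\omega_{\Xi_{k-1}}$ in degree $1$. The $H_j$ have trivial canonical bundle. So the direct image of $\omega_{\Xi_{k-1}}$ on $H_{k-1}$ is $T^\vee$, and $\omega_\psi=L^{-1}$.

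Next, $N$ is a resolution of $\Xi_k$, which has rational singularities \cite[Theorem 1.1]{So}. Hence $R\psi_*\O=T$, and dually $R\psi_*L^{-1}=T^\vee$. Put
$$N'=N\times_{H_k}G_k\ \subset\ N''=N\times_{H_{k-1}}G_{k-1}.$$
By flat base change, $H^i(G_k,T^\vee)=H^i(N',L^{-1})$. The polynomial $h\in I_{\zeta'}$ defines a section of $L$ on $N''$ whose zero divisor is $N'$. So we have an exact sequence
$$H^i(N'',L^{-1})\to H^i(N',L^{-1})\to H^{i+1}(N'',L^{-2}).$$
By (\ref{push}), the first group is $H^i(G_{k-1}\times\A^2,\O)$. The last lies in an exact sequence between $H^{i+1}(G_{k-1}\times\A^2,\O)$ and $H^i(G_{k-1},T^\vee)$. For $i>0$ all of these vanish by induction, as $\O$ is a summand of $T^\vee$.
\end{proof}

\begin{lem}\label{plus}
Let $x$ be a smooth point, node or ordinary cusp of a fibre of $\pi$. Over a small affine neighbourhood of $mx\in Z$, the bundle $T^+$ generates the category of perfect complexes and has no higher self-extensions.
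\end{lem}

\begin{proof}
The scheme-theoretic fibre $F=\fc_m^{-1}(mx)$ has dimension $\le1$. For a node this is in \cite[\S1]{R}. For a cusp, every nonzero proper ideal of $\C[[t^2,t^3]]$ has the form $(t^k+ct^{k+1})$ or $(t^k,t^{k+1})$. Shrink $Z$ to an affine neighbourhood over which all fibres have dimension $\le1$. Then $R^2f^+_*=0$, and $R^1f^+_*$ commutes with restriction to fibres.

Write $T=T^+$. The pair $(F,T|_F)$ depends only on the complete local ring of the curve at $x$. So it also occurs as a fibre of the proper map $G_m\to(\A^2)^{(m)}\times V$, whose target is affine. Base change for this map and Lemma \ref{univ} give $H^1(F,T^\vee)=0$. After shrinking $Z$ we thus have $H^1(Y^+,T^\vee)=0$. As $T$ is globally generated, $T\otimes T^\vee$ is a quotient of a sum of copies of $T^\vee$. Hence $H^1(Y^+,T\otimes T^\vee)=0$.

Since $\dim F\le1$, any $m-1$ general sections of $T$ are independent at all points of $F$. After shrinking again, they give an exact sequence
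$$0\to\O^{m-1}\to T\to\det T\to0.$$
So the thick subcategory generated by $T$ contains $\O$ and the ample, globally generated line bundle $\det T$. For a projective morphism with fibres of dimension $\le1$ over an affine base, two such bundles generate \cite[Lemma 3.2.2]{VdB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{der}]
Let $z=\sum m_ix_i\in Z$, with the $x_i$ distinct. An \'etale neighbourhood of $z$ is given by the locus of disjoint cycles in the fibre product over $B$ of the $\Xs{m_i}$. There $Y^\pm$ is the fibre product of the corresponding spaces for the $m_i$. Let $T_i^\pm$ be the tautological bundles of the factors, and form the matched pair
$$E_z^\pm=\bigotimes_iT_i^\pm.$$
All the factors are flat over $B$. By Lemmas \ref{minus} and \ref{plus} and the K\"unneth formula, neither $E_z^+$ nor $E_z^-$ has higher self-extensions over a small affine neighbourhood $W_z$. Moreover $E_z^+$ is a generator there, because exterior products of generators are generators \cite[Lemma 3.4.1]{BV}, as are their pullbacks by affine maps.

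We check that these bundles are compatible as $z$ varies. Nodes and cusps have $\delta$-invariant $1$, so nearby fibres have at most one singular point near each $x_i$. Shrink $W_z$ so that, at each of its points $z'$, each of the cycles $z_i'=\sum_jm_{ij}x_{ij}$ contains at most one singular point. \'Etale locally at $z'$ we have $T_i^+=\bigoplus_jT^+_{ij}$, and $T^+_{ij}$ is free if $x_{ij}$ is smooth. Since $\O$ is a summand of every $T^+_{ij}$, each of $\bigoplus_jT^+_{ij}$ and $\bigotimes_jT^+_{ij}$ is a summand of a sum of copies of the other. The same then holds for $E_z^+$ and $E_{z'}^+$.

For $W$ affine and \'etale over $Z$, let $\mathcal P(W)$ be the category of vector bundles on $Y^+_W$ with the following property: \'etale locally at each closed point of $W$, with image $z$, the bundle is a summand of a sum of copies of $E_z^+$. Every $P^+\in\mathcal P(W)$ has a match $P^-$, since matches exist locally and are unique. By (\ref{hom}), the functor $P^+\mapsto P^-$ is fully faithful, and it commutes with restriction. There are no higher extensions between these bundles on either side, as this can be checked locally on the affine scheme $W$.

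Suppose that $W\to Z$ factors through some $W_z$. By the compatibility just checked, $\mathcal P(W)$ contains the generator $E_z^+$. So $\Perf(Y^+_W)$ is the idempotent completion of the dg category of bounded complexes in $\mathcal P(W)$. Applying $P^+\mapsto P^-$ term by term gives a fully faithful functor
$$\Perf(Y^+_W)\to\Perf(Y^-_W),$$
natural in $W$, which agrees with pullback over $Z^\circ$. Such $W$ generate a covering sieve of $Z$, and the dg categories of perfect complexes satisfy \'etale descent. Taking the homotopy limit over these $W$ gives the theorem.
\end{proof}

\begin{cor}
For $g\ge2$ and all $m$, let $\overline{\mathcal C}_g\to\Mb_g$ be the universal stable curve. There are fully faithful functors
$$D^b\big(\Hilb_m(\overline{\mathcal C}_g/\Mb_g)\big)\to D^b\big([\Mb_{g,\epsilon^m}/\fS_m]\big)\to D^b\big([\Mb_{g,m}/\fS_m]\big).$$
\end{cor}

\begin{proof}
All three stacks are smooth, the first by the local models of \cite{R} and the second by \cite{Has}. So $D^b=\Perf$ for each. The functor of Theorem \ref{der} was constructed \'etale locally and without choices, so it descends to $\Mb_g$. This is the first functor. The second is pullback along Hassett's reduction map. That map is representable, proper and birational between smooth stacks, so the derived direct image of $\O$ is $\O$, and pullback is fully faithful.
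\end{proof}

\end{document}
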